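\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\XS}{\mathcal{X}}
\newcommand{\YS}{\mathcal{Y}}
\newcommand{\FI}{I_F(X\to Y)}
\newcommand{\RFI}{I_{F,\alpha}(X\to Y)}
\newcommand{\Rate}{R^*(X\to Y)}
\newcommand{\RRate}{R^*_\alpha(X\to Y)}

\begin{document}

\title{The Exact Worst-Case Rate of One-Shot Channel Simulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the one-shot channel simulation rate $\Rate$ can be at every value of the mutual information and at every value of the functional information. In nats, the supremum of $\Rate$ over all pairs with $I(X;Y)=c>0$ is
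\[
\min_{0<a<1}\frac{c+\ln\Gamma(1-a)}{a}-\gamma ,
\]
where $\gamma$ is Euler's constant. This is the exact form of the strong functional representation lemma, whose optimal form was known only asymptotically as $c\to\infty$. The supremum over all pairs with functional information $c$ is the entropy of the geometric distribution with mean $e^c$. This sharpens the bound $c+1$ of Flamich, Hill, Alajaji and Linder at every $c$, and shows that their constant is the best possible.

Both results carry over to lossy source coding with common randomness. Finally, for every $\alpha\in(0,1)$ we show that the largest gap between the order-$\alpha$ simulation rate and the R\'enyi functional information is exactly $\ln(1/\alpha)/(1-\alpha)$. This removes a term of $(1-\alpha)/\alpha$ bits from the previous bound.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{ne-shot} information theory asks what a coding task costs when it is carried out only once. For channel simulation, a long sequence of papers has narrowed the distance between the upper and lower bounds. In this paper we find the best possible upper bounds in terms of the two standard information measures for the problem.

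Let $X$ and $Y$ take values in Polish spaces $\XS$ and $\YS$. A \emph{functional representation} of $P_{X,Y}$ consists of
\begin{itemize}
\item a random variable $Z$ independent of $X$, the common randomness, and
\item a measurable map $f$ such that $(X,f(X,Z))\sim P_{X,Y}$ and the law of $f(X,z)$ is purely atomic for $P_Z$-a.e.~$z$.
\end{itemize}
We identify $Y$ with $f(X,Z)$ and study the rate
\[
\Rate\triangleq\inf_{(Z,f)}H(Y\mid Z).
\]
Up to one bit, this is the least expected length of a uniquely decodable message that lets a receiver who knows $Z$ produce $Y$. \emph{We measure information in nats}, so a gap of $1$ below is a gap of $\log_2e\approx1.44$ bits.

Harsha et al.~\cite{harsha} and Li and El Gamal~\cite{sfrl} showed that $\Rate$ exceeds $I(X;Y)$ by at most a logarithmic term. The latter result is known as the strong functional representation lemma, and its constants have been improved several times, for instance in~\cite{layered,ringtoss}. The strongest version is due to Li~\cite{li26}, who proved that
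\begin{equation}\label{eq:li}
\sup_{I(X;Y)=c}\Rate=c+\ln c+1-\gamma+O\Big(\frac{\ln^2c}{c}\Big),\qquad c\to\infty .
\end{equation}
That work leaves the supremum undetermined at each fixed $c>0$. To state its value, define
\begin{equation}\label{eq:Psi}
\Psi(c)\triangleq\inf_{0<a<1}\frac{c+\ln\Gamma(1-a)}{a}-\gamma,\qquad c\ge0 .
\end{equation}

\begin{theorem}\label{thm:mi}
For all $X,Y$ with $I(X;Y)<\infty$,
\[
I(X;Y)\le\Rate\le\Psi(I(X;Y)).
\]
For every $c>0$, the values of $\Rate$ on finite-alphabet pairs with $I(X;Y)=c$ are dense in $[c,\Psi(c)]$. In particular, the supremum in \eqref{eq:li} equals $\Psi(c)$.
\end{theorem}

Expanding $\Psi$ at infinity recovers \eqref{eq:li} and gives the next term, $(\ln c)/c$. At the other end, $\Psi(c)\sim\pi\sqrt{c/3}$ as $c\to0$, whereas the upper bounds stated in~\cite{li26,fhal} never fall below one nat.

Flamich, Hill, Alajaji and Linder~\cite{fhal}, building on~\cite{fsw,ringtoss}, removed the logarithmic gap by using the functional information $\FI$ (Definition~\ref{def:fi}). Their main theorem is
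\begin{equation}\label{eq:fhal}
\FI\le\Rate\le\FI+1 .
\end{equation}
Our second result is the optimal form of \eqref{eq:fhal}. Let
\begin{equation}\label{eq:g}
g(c)\triangleq c-(e^c-1)\ln(1-e^{-c}),\qquad g(0)\triangleq0,
\end{equation}
be the entropy of the geometric distribution on $\{1,2,\dots\}$ with mean $e^c$.

\begin{theorem}\label{thm:fi}
For all $X,Y$ with $I(X;Y)<\infty$,
\[
\FI\le\Rate\le g(\FI)<\FI+1 .
\]
For every $c>0$, the values of $\Rate$ on finite-alphabet pairs with $\FI=c$ are dense in $[c,g(c)]$.
\end{theorem}

The difference $g(c)-c$ increases from $0$ to $1$. Hence the constant in \eqref{eq:fhal} is never attained, and it cannot be lowered. Li~\cite{li26} also proved $\Rate\le I_{\mathrm E}(X\to Y)+1$, where $I_{\mathrm E}\le I_F$ is the exponential functional information. For a particular channel that bound may be smaller than both of ours, since it uses a different feature of the information density. Corollary~\ref{cor:width} shows that its constant is optimal too.

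Finally, we consider the minimum $\RRate$ of the Arimoto--R\'enyi conditional entropy of order $\alpha\in(0,1)$. It determines the optimal Campbell cost~\cite{campbell} to within one bit. By~\cite[Thm.~3]{fhal}, it exceeds the R\'enyi functional information $\RFI$ by at most
\[
\frac{1-\alpha}{\alpha}\ln2+\frac{\ln(1/\alpha)}{1-\alpha}.
\]
The first term dominates for small $\alpha$. We show that it is unnecessary and that the second term is sharp.

\begin{theorem}\label{thm:renyi}
For all $\alpha\in(0,1)$ and all $X,Y$ with $I(X;Y)<\infty$,
\[
\RFI\le\RRate\le\RFI+\frac{\ln(1/\alpha)}{1-\alpha}.
\]
For each $\alpha$, no smaller constant is valid, even on finite alphabets.
\end{theorem}

The leftmost inequalities in the three theorems are known (see Proposition~\ref{prop:known}). Our contribution is the upper bounds and their optimality.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and elementary facts. Section~\ref{sec:lower} constructs two families of channels that are expensive to simulate. Section~\ref{sec:upper} gives matching codes and completes the proofs of Theorems~\ref{thm:mi} and~\ref{thm:fi}. Section~\ref{sec:lossy} treats lossy compression, and Section~\ref{sec:renyi} treats the R\'enyi rate. Two proofs are deferred to the appendices.

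\subsection{Notation}
We write $[N]=\{1,\dots,N\}$, $h_b(p)=-p\ln p-(1-p)\ln(1-p)$, and $\lambda$ for Lebesgue measure on $(0,\infty)$. We use $0\cdot\infty=0$. If $\xi\sim\mathrm{Exp}(1)$, then $\E[\ln\xi]=-\gamma$. We always assume $I(X;Y)<\infty$, and fix a finite measurable version $r(y\mid x)$ of $dP_{X,Y}/d(P_X\otimes P_Y)$. For the Laplace functional, Campbell's formula and the Mecke equation for Poisson processes, see~\cite{lp}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional Information}

\begin{definition}[\cite{fhal}]\label{def:fi}
The \emph{width function} at $y$ is $w_y(\ell)=P_X(\{x:r(y\mid x)\ge\ell\})$, for $\ell>0$. For $\alpha\in(0,1)$, set
\begin{align*}
\FI&=-\int_{\YS}\int_0^\infty w_y(\ell)\ln w_y(\ell)\,d\ell\,dP_Y(y),\\
\RFI&=\frac1{1-\alpha}\ln\int_{\YS}\int_0^\infty w_y(\ell)^\alpha\,d\ell\,dP_Y(y),\\
\RRate&=\inf_{(Z,f)}\frac{\alpha}{1-\alpha}\ln\E\Big[\Big(\sum_yP_{Y\mid Z}(y\mid Z)^\alpha\Big)^{1/\alpha}\Big].
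\end{align*}
\end{definition}

\begin{proposition}[{\cite[Prop.~3, Thms.~3 and~4]{fhal}}]\label{prop:known}
If $I(X;Y)<\infty$, then $\FI<\infty$,
\[
I(X;Y)\le\FI\le\Rate,\qquad\text{and}\qquad\RFI\le\RRate .
\]
\end{proposition}

The next lemma lets us adjust the information of an example. The device is also used in~\cite[Sec.~V]{li26}.

\begin{lemma}[Padding]\label{lem:pad}
Let $V$ be finite-valued and independent of $(X,Y)$. Replacing $(X,Y)$ by $X'=(X,V)$ and $Y'=(Y,V)$ increases each of $I$, $I_F$ and $R^*$ by exactly $H(V)$.
\end{lemma}
\begin{proof}
The claim for $I$ is clear. The new width functions are $\ell\mapsto P_V(v)\,w_y(P_V(v)\ell)$, which gives the claim for $I_F$. A representation of $(X,Y)$ yields one of $(X',Y')$ at an extra cost of $H(V)$. Conversely, if $Z'$ represents $(X',Y')$, then $(Z',V)$ is independent of $X$ and represents $(X,Y)$. Moreover, $H(Y'\mid Z')=H(V)+H(Y\mid Z',V)$.
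\end{proof}

\subsection{The Functions $\Psi$ and $g$}

A \emph{centered Gumbel} variable is $W=-\ln\xi-\gamma$ with $\xi\sim\mathrm{Exp}(1)$. It has mean zero and distribution function $u\mapsto\exp(-e^{-u-\gamma})$. For $a<1$, put
\[
\kappa(a)\triangleq\ln\E[e^{aW}]=\ln\Gamma(1-a)-\gamma a,\qquad J(a)\triangleq a\kappa'(a)-\kappa(a).
\]
Thus $\Psi(c)=\inf_{0<a<1}(c+\kappa(a))/a$.

\begin{proposition}\label{prop:functions}
\leavevmode
\begin{enumerate}
\item $J$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$, and $\Psi(J(a))=\kappa'(a)$. The function $\Psi$ is continuous and increasing, with $\Psi(0)=0$.
\item As $c\to0$, $\Psi(c)=\pi\sqrt{c/3}+O(c)$. As $c\to\infty$,
\[
\Psi(c)=c+\ln c+1-\gamma+\frac{\ln c}{c}+O\Big(\frac1c\Big).
\]
\item $g$ is continuous, increasing and concave, $g(-\ln p)=h_b(p)/p$ for $0<p\le1$, and $g(c)-c$ increases strictly from $0$ to $1$.
\end{enumerate}
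\end{proposition}
\begin{proof}
See Appendix~\ref{app:functions}.
\end{proof}

\section{One-Shot Rate Lower Bounds and Extremal Channels}\label{sec:lower}

\subsection{Gumbel Rank Channels}

We use a lower bound on entropy that is familiar from the Gumbel-max trick; see~\cite{hazan}.

\begin{lemma}\label{lem:gumbel}
Let $W_1,\dots,W_N$ be i.i.d.\ centered Gumbel variables. Any $[N]$-valued random variable $K$ on the same probability space satisfies $H(K)\ge\E[W_K]$.
\end{lemma}
\begin{proof}
Let $q$ be the law of $K$. The variable $\max_{y:\,q_y>0}(W_y+\ln q_y)$ has distribution function $\prod_y\exp(-q_ye^{-u-\gamma})=\exp(-e^{-u-\gamma})$, so it has mean zero. Therefore $\E[W_K]-H(K)=\E[W_K+\ln q_K]\le0$.
\end{proof}

Let $W_1,W_2,\dots$ be i.i.d.\ centered Gumbel variables. Let $X_N$ be the vector of ranks of $W_1,\dots,W_N$, which is a uniformly random permutation of $[N]$. Define
\[
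u_N(x,y)\triangleq\E[W_y\mid X_N=x].
\]
The ranks are independent of the order statistics, so $u_N(x,y)$ is the mean of the $x_y$-th order statistic. Consequently, for $a\in(0,1)$, the number
\[
M_N\triangleq\frac1N\sum_{y=1}^Ne^{au_N(x,y)}
\]
does not depend on $x$. The \emph{Gumbel rank channel} with parameter $a$ is
\begin{equation}\label{eq:rank}
P_{Y_N\mid X_N}(y\mid x)\triangleq\frac{e^{au_N(x,y)}}{NM_N},\qquad y\in[N].
\end{equation}

\begin{proposition}\label{prop:rank}
Every $[N]$-valued $Y$ jointly distributed with $X_N$ satisfies
\begin{equation}\label{eq:rankconverse}
R^*(X_N\to Y)\ge\E[u_N(X_N,Y)].
\end{equation}
For the channel \eqref{eq:rank}, as $N\to\infty$,
\[
I(X_N;Y_N)\to J(a),\qquad \E[u_N(X_N,Y_N)]\to\kappa'(a)=\Psi(J(a)).
\]
\end{proposition}
\begin{proof}
Let $(Z,f)$ represent $(X_N,Y)$. For fixed $z$, the index $f(X_N,z)$ is a function of $X_N$. Lemma~\ref{lem:gumbel} and conditioning on $X_N$ give
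\[
H(f(X_N,z))\ge\E\big[W_{f(X_N,z)}\big]=\E\big[u_N(X_N,f(X_N,z))\big].
\]
Integrating with respect to $P_Z$ proves \eqref{eq:rankconverse}.

Put $U_N=u_N(X_N,1)=\E[W_1\mid X_N]$ and $A_N=\E[u_N(X_N,Y_N)]$. By symmetry, $Y_N$ is uniform on $[N]$, and
\[
M_N=\E[e^{aU_N}],\qquad A_N=\frac{\E[U_Ne^{aU_N}]}{M_N},\qquad I(X_N;Y_N)=aA_N-\ln M_N .
\]
The $\sigma$-fields $\sigma(X_N)$ increase with $N$. By the strong law of large numbers, the rank of $W_1$ divided by $N$ converges a.s.\ to $\exp(-e^{-W_1-\gamma})$. So $W_1$ is a.s.\ equal to a function of $(X_N)_{N\ge1}$, and the martingale convergence theorem gives $U_N\to W_1$ a.s.

Fix $b\in(a,1)$. Conditional Jensen gives $\E[e^{bU_N}]\le e^{\kappa(b)}$ for all $N$. Hence $e^{aU_N}$ and $U_Ne^{aU_N}$ are uniformly integrable. It follows that $M_N\to e^{\kappa(a)}$ and $A_N\to\kappa'(a)$, and so $I(X_N;Y_N)\to J(a)$.
\end{proof}

\subsection{Subset Channels}

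In the $(N,k)$ \emph{subset channel}, $X$ is a uniformly random $k$-element subset of $[N]$ and $Y$ is a uniformly random element of $X$. Every width function equals $k/N$ on $(0,N/k]$ and vanishes afterwards. Thus
\begin{equation}\label{eq:subsetinfo}
I(X;Y)=\FI=\RFI=\ln(N/k).
\end{equation}
The majorization argument below is the one Li~\cite[Sec.~V]{li26} applies to subsets of random size.

\begin{proposition}\label{prop:subset}
Let $N\to\infty$ with $k/N\to p\in(0,1)$. Then
\[
\liminf\Rate\ge g(-\ln p),\qquad
\liminf\RRate\ge\frac1{1-\alpha}\ln\frac{p^\alpha}{1-(1-p)^\alpha}.
\]
\end{proposition}
\begin{proof}
In any representation, $f(X,z)\in X$ a.s.\ for a.e.~$z$. For such $z$ and any $B\subseteq[N]$,
\[
\Prob(f(X,z)\in B)\le\Prob(X\cap B\ne\emptyset)=\Prob(\min X\le|B|).
\]
So the law of $f(X,z)$ is majorized by that of $\min X$. The Shannon entropy $H$ and the R\'enyi entropy $H_\alpha$ are Schur concave, whence $\Rate\ge H(\min X)$ and $\RRate\ge H_\alpha(\min X)$. Since $\Prob(\min X=j)\to p(1-p)^{j-1}$ for each $j$, Fatou's lemma finishes the proof.
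\end{proof}

\section{One-Shot Rate Upper Bounds via Poisson Processes}\label{sec:upper}

In both constructions, $Z$ lists countably many candidate outputs $Y_k$, and the encoder selects an index $K$ as a function of $(X,Z)$. For any nonnegative weights $q(k\mid Z)$ with sum at most one,
\begin{equation}\label{eq:cross}
H(Y_K\mid Z)\le H(K\mid Z)\le\E[-\ln q(K\mid Z)].
\end{equation}

\subsection{A Power-Law Code for the Poisson Functional Representation}

Let $Z=\{(Y_k,T_k)\}_{k\ge1}$ be a Poisson process with intensity $P_Y\otimes\lambda$, independent of $X$, with $T_1<T_2<\cdots$. Let $K$ minimize $T_k/r(Y_k\mid X)$. By~\cite[App.~A]{sfrl} (see also the proof of~\cite[Thm.~5]{fhal}),
\begin{equation}\label{eq:pfr}
(X,Y_K)\sim P_{X,Y}\qquad\text{and}\qquad\frac{T_K}{r(Y_K\mid X)}\sim\mathrm{Exp}(1).
\end{equation}
We encode $K$ with weights proportional to a power of the arrival times. Their random normalizing constant has an explicit law, so the cross-entropy can be computed exactly.

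\begin{proposition}\label{prop:power}
Let $a\in(0,1)$, $\Sigma=\sum_kT_k^{-1/a}$ and $q(k\mid Z)=T_k^{-1/a}/\Sigma$. Then
\[
\E[-\ln q(K\mid Z)]=\frac{I(X;Y)+\kappa(a)}{a}.
\]
\end{proposition}
\begin{proof}
The sum $\Sigma$ is a.s.\ finite because $T_k/k\to1$. Since $I(X;Y)<\infty$, the information density is integrable, and \eqref{eq:pfr} gives
\[
\E[\ln T_K]=I(X;Y)-\gamma .
\]
For $u>0$, the Laplace functional of the Poisson process gives
\[
\E[e^{-u\Sigma}]=\exp\Big(-\int_0^\infty\big(1-e^{-ut^{-1/a}}\big)\,dt\Big)=\exp\big(-\Gamma(1-a)u^a\big).
\]
Let $\xi\sim\mathrm{Exp}(1)$ be independent of $\Sigma$. The left side equals $\Prob(\xi/\Sigma>u)$, so $\xi'=\Gamma(1-a)(\xi/\Sigma)^a$ is also $\mathrm{Exp}(1)$. Therefore $\ln\Sigma=\ln\xi+(\ln\Gamma(1-a)-\ln\xi')/a$ is integrable, and
\[
\E[\ln\Sigma]=-\gamma+\frac{\ln\Gamma(1-a)+\gamma}{a}.
\]
The claim follows from $-\ln q(K\mid Z)=a^{-1}\ln T_K+\ln\Sigma$.
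\end{proof}

\begin{remark}
The weights $q(\cdot\mid Z)$ have the Poisson--Dirichlet $\mathrm{PD}(a,0)$ law~\cite{py}. They are a random counterpart of the Zipf code in~\cite{sfrl}, and depend on the channel only through the choice of $a$. Powers of the arrival times also appear in~\cite{ppr}, where they randomize the encoder for the sake of privacy.
\end{remark}

\subsection{The Ring Toss Code in Continuous Time}\label{sec:ring}

The ring toss code~\cite{ringtoss}, \cite[App.~C]{fhal} encodes the index chosen by rejection sampling, and so it needs a bounded density ratio. This requirement disappears if the proposals arrive in continuous time with a possibly infinite total rate.

Let $\Omega=\YS\times(0,\infty)$ and $\Lambda=P_Y\otimes\lambda$. For $\omega=(y,\ell)\in\Omega$, put
\[
S_\omega=\{x:r(y\mid x)\ge\ell\},\qquad w_\omega=P_X(S_\omega)=w_y(\ell).
\]
Let $\Lambda_x$ be the restriction of $\Lambda$ to $\{\omega:x\in S_\omega\}$. For $P_X$-a.e.~$x$, this is a probability measure with $\YS$-marginal $P_{Y\mid X=x}$. By Tonelli's theorem,
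\begin{equation}\label{eq:cover}
\int P_X(S_\omega\cap A)\,d\Lambda(\omega)=P_X(A)\qquad\text{for all measurable }A\subseteq\XS .
\end{equation}

Let $Z=\{(\omega_k,T_k)\}$ be a Poisson process with intensity $\Lambda\otimes\lambda$, independent of $X$, and write $\omega_k=(Y_k,L_k)$. The times $T_k$ are a.s.\ distinct. They are dense in $(0,\infty)$, and we enumerate the points in any measurable way. Among the points with $X\in S_{\omega_k}$, let $K$ be the one with the smallest time.

Given $X=x$, the points with $x\in S_{\omega_k}$ form a Poisson process with intensity $\Lambda_x\otimes\lambda$, independent of all other points. Hence $K$ is a.s.\ well defined, $\omega_K\sim\Lambda_x$, and $T_K\sim\mathrm{Exp}(1)$. In particular, $(X,Y_K)\sim P_{X,Y}$.

\begin{proposition}\label{prop:ring}
This representation satisfies
\[
H(Y_K\mid Z)\le\int_{\YS}\int_0^\infty h_b(w_y(\ell))\,d\ell\,dP_Y(y)\le g(\FI).
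\]
\end{proposition}
\begin{proof}
Set
\[
q(k\mid Z)=w_{\omega_k}\prod_{i:\,T_i<T_k}(1-w_{\omega_i}).
\]
If independent coins with biases $w_{\omega_i}$ are tossed, then $q(k\mid Z)$ is the probability that coin $k$ succeeds and no earlier coin does. These events are disjoint, so the weights sum to at most one.

Unconditionally, $\omega_K$ has law $w_\omega\,d\Lambda(\omega)$. Thus
\begin{equation}\label{eq:first}
\E[-\ln w_{\omega_K}]=-\int w_\omega\ln w_\omega\,d\Lambda(\omega)=\FI .
\end{equation}
Given $X=x$, every point earlier than $T_K$ has $x\notin S_{\omega_i}$. The process of points whose sets miss $x$ is independent of $T_K$, and $T_K$ has mean one. Campbell's formula therefore gives
\[
\E\Big[-\sum_{i:\,T_i<T_K}\ln(1-w_{\omega_i})\,\Big|\,X=x\Big]=-\int_{\{\omega:\,x\notin S_\omega\}}\ln(1-w_\omega)\,d\Lambda(\omega).
\]
The $P_X$-average of the right side is $-\int(1-w_\omega)\ln(1-w_\omega)\,d\Lambda(\omega)$. Adding \eqref{eq:first} and using \eqref{eq:cross} proves the first inequality. For the second, Proposition~\ref{prop:functions}, Jensen's inequality and \eqref{eq:first} give
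\[
\int h_b(w_\omega)\,d\Lambda(\omega)=\E\big[g(-\ln w_{\omega_K})\big]\le g(\FI).\qedhere
\]
\end{proof}

\begin{remark}
For bounded density ratios, the integral of $h_b(w_y)$ is implicit in the computation of~\cite{ringtoss,fhal}, which goes on to apply $-(1-w)\ln(1-w)\le w$. According to~\cite[Sec.~VI]{fhal}, Fan and Wagner use a layered Poisson sampler for the related problem of exact sampling from a fixed target.
\end{remark}

\subsection{Consequences of the Upper Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:mi}]
The lower bound is in Proposition~\ref{prop:known}. The upper bound follows from \eqref{eq:cross} and Proposition~\ref{prop:power} by taking the infimum over $a$.

Fix $0<c_0<c$, and choose $a$ with $J(a)=c_0$. By Proposition~\ref{prop:rank}, the channels \eqref{eq:rank} satisfy $I(X_N;Y_N)\to c_0$ and $\liminf R^*(X_N\to Y_N)\ge\Psi(c_0)$. The upper bound and the continuity of $\Psi$ then give $R^*(X_N\to Y_N)\to\Psi(c_0)$.

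For large $N$, apply Lemma~\ref{lem:pad} with $H(V)=c-I(X_N;Y_N)$. The resulting pairs have finite alphabets and mutual information exactly $c$, and their rates tend to $c+\Psi(c_0)-c_0$. By continuity, this limit takes every value in $(c,\Psi(c))$ as $c_0$ ranges over $(0,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fi}]
The inequalities follow from Propositions~\ref{prop:known}, \ref{prop:functions} and~\ref{prop:ring}. Fix $0<c_0<c$, and take subset channels with $k/N\to e^{-c_0}$. By \eqref{eq:subsetinfo}, Proposition~\ref{prop:subset} and the upper bound, $I_F\to c_0$ and $R^*\to g(c_0)$. Padding to $I_F=c$ gives rates tending to $c+g(c_0)-c_0$. We conclude as in the previous proof.
\end{proof}

One might hope that another quantity built from the information density would locate $R^*$ more closely than \eqref{eq:fhal} does. No such quantity exists.

\begin{corollary}\label{cor:width}
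Suppose that $F(X\to Y)$ depends only on the law of the random function $w_Y$, and that $F\le R^*\le F+C$ for all finite-alphabet pairs. Then $C\ge1$.
\end{corollary}
\begin{proof}
Fix an integer $n\ge2$. The $(nk,k)$ subset channels have the same width function as the identity channel with uniform input on $[n]$. The rates of the former tend to $g(\ln n)$ as $k\to\infty$, while the latter has rate $\ln n$. Hence $C\ge g(\ln n)-\ln n$, which tends to $1$.
\end{proof}

This applies in particular to the bounds $I_{\mathrm E}\le R^*\le I_{\mathrm E}+1$ of~\cite{li26}. The same constant is the optimal polynomial-time approximation gap for minimum entropy set cover, unless $\mathrm P=\mathrm{NP}$~\cite{cfj}.

\section{One-Shot Lossy Compression}\label{sec:lossy}

Fix a source $P_X$, a measurable distortion measure $\Delta:\XS\times\YS\to[0,\infty)$ and a level $D\ge0$. Let $R(D)$, $R_F(D)$ and $\bar R_O(D)$ be the infima of $I(X;Y)$, $\FI$ and $\Rate$, respectively, over channels with $\E[\Delta(X,Y)]\le D$. Then $\bar R_O(D)$ is the least entropy rate of a quantizer that may use common randomness.

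\begin{corollary}\label{cor:lossy}
If $R(D)<\infty$, then
\[
\bar R_O(D)\le\min\{\Psi(R(D)),\,g(R_F(D))\}.
\]
For every $c>0$, the supremum of $\bar R_O(D)$ over finite-alphabet problems $(P_X,\Delta,D)$ with $R(D)\le c$ is $\Psi(c)$. The supremum over those with $R_F(D)\le c$ is $g(c)$.
\end{corollary}
\begin{proof}
The bound follows from Theorems~\ref{thm:mi} and~\ref{thm:fi}, because $\Psi$ and $g$ are continuous and increasing.

For the first supremum, choose $a$ with $J(a)<c$ and take the source $X_N$. The number $b_N=\max_yu_N(x,y)$ does not depend on $x$. Let $\Delta(x,y)=b_N-u_N(x,y)$ and $D=b_N-A_N$, where $A_N=\E[u_N(X_N,Y_N)]$. The channel \eqref{eq:rank} is feasible, so $R(D)\le c$ for large $N$. By \eqref{eq:rankconverse}, $\bar R_O(D)\ge A_N$, and $A_N\to\Psi(J(a))$. Now let $J(a)\uparrow c$.

For the second, let $X$ be a uniform $k$-subset of $[N]$, with $k/N\to e^{-c}$ and $k/N\ge e^{-c}$. Take $\Delta(x,y)=\mathbf 1[y\notin x]$ and $D=0$. Then $R_F(0)\le c$ by \eqref{eq:subsetinfo}. The proof of Proposition~\ref{prop:subset} uses only $Y\in X$, so $\liminf\bar R_O(0)\ge g(c)$.
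\end{proof}

Let $R_O(D)$ be the least output entropy when the encoder has only private randomness. Mixing two deterministic quantizers gives $R_O(D)\le\bar R_O(D)+\ln2$; see~\cite[proof of Thm.~2]{sfrl} or~\cite[Lemma~1]{fhal}. Hence
\begin{equation}\label{eq:private}
R_O(D)\le\min\{\Psi(R(D)),\,g(R_F(D))\}+\ln2 ,
\end{equation}
which sharpens the bound $R_F(D)+1+\ln2$ of~\cite[Thm.~2]{fhal}.

\section{R\'enyi Generalization}\label{sec:renyi}

We prove Theorem~\ref{thm:renyi} with the sampler of Section~\ref{sec:ring}. Put $s=1/\alpha>1$. The definition of $\RRate$ involves the $s$-th moment of $\sum_kP_{K\mid Z}(k\mid Z)^\alpha$, so we must control the fluctuations of this sum as well as its mean. We do so with a potential that bounds the cost of the inputs not yet covered. For measurable $A\subseteq\XS$, let
\[
m(A)\triangleq\int P_X(S_\omega\cap A)^\alpha\,d\Lambda(\omega).
\]
Then $m(\XS)=e^{(1-\alpha)\RFI}$, and we may assume that this is finite.

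\begin{lemma}[Drift inequality]\label{lem:drift}
For $\sigma\ge0$ and measurable $A\subseteq\XS$, define
\[
\delta_{\sigma,A}(\omega)=\big(\sigma+P_X(S_\omega\cap A)^\alpha+s\,m(A\setminus S_\omega)\big)^s-\big(\sigma+s\,m(A)\big)^s .
\]
Then $\int\delta_{\sigma,A}\,d\Lambda\le0$. Moreover, for each $n$, the integral $\int|\delta_{\sigma,A}|\,d\Lambda$ is bounded uniformly over $A$ and $\sigma\le n$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:renyi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
The lower bound is in Proposition~\ref{prop:known}. For the upper bound, let
\[
A_t=\XS\setminus\bigcup_{T_k\le t}S_{\omega_k},\qquad A_{t-}=\XS\setminus\bigcup_{T_k<t}S_{\omega_k}.
\]
Then $p_k\triangleq P_{K\mid Z}(k\mid Z)=P_X(S_{\omega_k}\cap A_{T_k-})$. Define
\[
\sigma_t=\sum_{T_k\le t}p_k^\alpha,\qquad V_t=\sigma_t+s\,m(A_t).
\]
Since $p_k\le w_{\omega_k}$, Campbell's formula gives $\E[\sigma_t]\le t\,m(\XS)<\infty$.

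The path $t\mapsto m(A_t)$ is nonincreasing, and it has left limits $m(A_{t-})$ by dominated convergence. It is a.s.\ right-continuous, because a.s.\ the times of the sets containing $x$ form a locally finite set for $P_X$-a.e.~$x$. The path $\sigma_t$ is nondecreasing and moves only by jumps. Hence $V$ has finite variation, its continuous part is nonincreasing, and it jumps only at the times $T_k$. The change-of-variables formula for functions of finite variation gives
\begin{equation}\label{eq:path}
V_t^s\le V_0^s+\sum_{T_k\le t}\big(V_{T_k}^s-V_{T_k-}^s\big)
=\big(s\,m(\XS)\big)^s+\sum_{T_k\le t}\delta_{\sigma_{T_k-},A_{T_k-}}(\omega_k).
\end{equation}

Let $\tau_n=\min\{n,\inf\{t:\sigma_t>n\}\}$, so that $t\le\tau_n$ if and only if $t\le n$ and $\sigma_{t-}\le n$. The function
\[
(\omega,t)\mapsto\mathbf 1[t\le\tau_n]\,\delta_{\sigma_{t-},A_{t-}}(\omega)
\]
depends on $Z$ only through the points strictly before $t$. It is integrable by Lemma~\ref{lem:drift}. The Mecke equation and the same lemma therefore give
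\[
\E\Big[\sum_{T_k\le\tau_n}\delta_{\sigma_{T_k-},A_{T_k-}}(\omega_k)\Big]
=\E\Big[\int_0^{\tau_n}\!\!\int\delta_{\sigma_{t-},A_{t-}}\,d\Lambda\,dt\Big]\le0 .
\]
By \eqref{eq:path}, $\E[\sigma_{\tau_n}^s]\le\E[V_{\tau_n}^s]\le(s\,m(\XS))^s$. As $\tau_n\uparrow\infty$ a.s., monotone convergence yields
\[
\E\Big[\Big(\sum_kp_k^\alpha\Big)^{s}\Big]\le\big(s\,m(\XS)\big)^s .
\]
Merging indices with the same output can only decrease $\sum_kp_k^\alpha$. Thus
\[
\RRate\le\frac{\ln(s\,m(\XS))}{1-\alpha}=\RFI+\frac{\ln(1/\alpha)}{1-\alpha}.
\]

For optimality, take subset channels with $k/N\to p$. By \eqref{eq:subsetinfo} and Proposition~\ref{prop:subset},
\[
\liminf\big(\RRate-\RFI\big)\ge\frac1{1-\alpha}\ln\frac{p}{1-(1-p)^\alpha}.
\]
The right side tends to $\ln(1/\alpha)/(1-\alpha)$ as $p\to0$.
\end{proof}

\section{Conclusion and Open Questions}

We have found the closure of the set of possible one-shot simulation rates at each value of the mutual information and at each value of the functional information. The upper boundaries are $\Psi$ and $g$. They are approached by Gumbel rank channels and by subset channels, respectively. We have also found the optimal additive constant for the R\'enyi rate at every order $\alpha\in(0,1)$.

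Three questions remain open. First, Theorem~\ref{thm:renyi} gives the best constant but not the best function of $I_{F,\alpha}$. The natural candidate is the R\'enyi entropy of the geometric distribution with mean $e^{I_{F,\alpha}}$. Second, we do not know the optimal replacement for the term $\ln2$ in \eqref{eq:private}. In particular, we do not know whether $R_O(D)\le R_F(D)+1$ always holds. Third, our sharpness results concern entropy, and they determine the worst-case expected length of a binary prefix code only to within one bit.

\appendices

\section{Proof of Proposition~\ref{prop:functions}}\label{app:functions}

Let $\zeta$ be the Riemann zeta function. The Taylor series of $\ln\Gamma$ at $1$ gives, for $0<a<1$,
\[
\kappa(a)=\sum_{j\ge2}\frac{\zeta(j)}{j}a^j,\qquad
\kappa'(a)=\sum_{j\ge2}\zeta(j)a^{j-1},\qquad
J(a)=\sum_{j\ge2}\Big(1-\frac1j\Big)\zeta(j)a^j .
\]
Thus $J$ and $\kappa'$ increase continuously from $0$ to $\infty$. The derivative of $(c+\kappa(a))/a$ is $(J(a)-c)/a^2$. For $c>0$, the minimum is therefore attained where $J(a)=c$, and it equals $\kappa'(a)$. Also $\Psi(0)=\lim_{a\to0}\kappa(a)/a=0$. This proves part~1.

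As $a\to0$, we have $J(a)=\pi^2a^2/12+O(a^3)$ and $\kappa'(a)=\pi^2a/6+O(a^2)$, which gives the first expansion. As $z=1-a\to0$, we have $\ln\Gamma(z)=-\ln z+O(z)$ and $\Gamma'(z)/\Gamma(z)=-1/z-\gamma+O(z)$. Hence
\[
\kappa'(a)=\frac1z+O(z),\qquad J(a)=\frac1z+\ln z-1+\gamma+O(z).
\]
It follows that $\Psi(c)=c+\ln\Psi(c)+1-\gamma+O(1/c)$. So $\Psi(c)=c+\ln c+O(1)$, and substituting this back proves part~2.

For part~3, the identity $g(-\ln p)=h_b(p)/p$ is immediate from \eqref{eq:g}. The derivative
\[
g'(c)=-e^c\ln(1-e^{-c})=\sum_{j\ge1}\frac{e^{-(j-1)c}}{j}
\]
is decreasing and greater than one. Finally, $g(c)-c$ tends to $0$ as $c\to0$ and to $1$ as $c\to\infty$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:drift}}\label{app:renyi}

If $P_X(A)=0$, then $\delta_{\sigma,A}=0$. Assume $P_X(A)>0$, and write $v_\omega=P_X(S_\omega\cap A)$ and $m=m(A)$. By \eqref{eq:cover},
\[
m\ge P_X(A)^{\alpha-1}\int v_\omega\,d\Lambda(\omega)=P_X(A)^\alpha .
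\]
Hence $\pi_\omega\triangleq v_\omega^\alpha/m$ lies in $[0,1]$, and $\int\pi\,d\Lambda=1$. Define
\[
\xi(\omega,\omega')=\frac{P_X(S_\omega\cap S_{\omega'}\cap A)}{v_{\omega'}},\qquad
\rho_\omega=\int\xi(\omega,\omega')\,\pi_{\omega'}\,d\Lambda(\omega'),
\]
with $\xi=0$ when $v_{\omega'}=0$. Both take values in $[0,1]$, and \eqref{eq:cover} gives $\int\rho\,d\Lambda=1$. We have
\[
m(A\setminus S_\omega)=m\int(1-\xi(\omega,\omega'))^\alpha\,\pi_{\omega'}\,d\Lambda(\omega').
\]
The inequality $(1-\xi)^\alpha\ge1-\xi$ and Jensen's inequality now give
\begin{equation}\label{eq:twosided}
m(1-\rho_\omega)\le m(A\setminus S_\omega)\le m(1-\rho_\omega)^\alpha .
\end{equation}

\smallskip\noindent\textbf{Integrability.}
For $\sigma\le n$, both numbers raised to the power $s$ in $\delta_{\sigma,A}$ are at most $n+1+s\,m(\XS)$. By \eqref{eq:twosided}, they differ by at most $m(\pi_\omega+s\rho_\omega)$. This has $\Lambda$-integral at most $(1+s)m(\XS)$. The mean value theorem gives the uniform bound.

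\smallskip\noindent\textbf{A pointwise bound.}
Put
\[
B_\omega=\frac{v_\omega^\alpha+s\,m(A\setminus S_\omega)}{s\,m},\qquad\phi_\omega=(1-\alpha\pi_\omega)^{1-s}.
\]
By \eqref{eq:twosided}, $B_\omega\le\alpha\pi_\omega+(1-\rho_\omega)^\alpha$. Convexity of $u\mapsto u^s$, applied with weights $\alpha\pi_\omega$ and $1-\alpha\pi_\omega$, gives
\[
B_\omega^s\le\alpha\pi_\omega+\phi_\omega(1-\rho_\omega).
\]
Bernoulli's inequality $1-\pi_\omega\le(1-\alpha\pi_\omega)^s$ can be written as $\phi_\omega(1-\pi_\omega)\le1-\alpha\pi_\omega$. Combining the two,
\begin{equation}\label{eq:pointwise}
B_\omega^s-1\le\phi_\omega(\pi_\omega-\rho_\omega).
\end{equation}
The function $u\mapsto(\sigma+s\,m\,u^\alpha)^s$ is concave, since its derivative $s\,m(\sigma u^{-\alpha}+s\,m)^{s-1}$ is nonincreasing. Evaluate it at $u=B_\omega^s$ and compare with its tangent at $u=1$. With \eqref{eq:pointwise}, this gives
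\begin{equation}\label{eq:tangent}
\delta_{\sigma,A}(\omega)\le s\,m(\sigma+s\,m)^{s-1}\,\phi_\omega(\pi_\omega-\rho_\omega).
\end{equation}

\smallskip\noindent\textbf{A correlation inequality.}
It remains to prove $\int\phi\rho\,d\Lambda\ge\int\phi\pi\,d\Lambda$. For $P_X$-a.e.~$x\in A$, the measure $\Lambda_x$ is a probability measure. For such $x$ we may also assume $v_\omega>0$ $\Lambda_x$-a.s., because $\int_A\Lambda_x(v=0)\,dP_X(x)=\int_{\{v=0\}}v\,d\Lambda=0$.

Now $\phi_\omega$ is a bounded increasing function of $v_\omega$, while $v_\omega^{\alpha-1}$ is a decreasing function of $v_\omega$. Tonelli's theorem and Chebyshev's association inequality under $\Lambda_x$ give
\begin{align*}
\int\phi\rho\,d\Lambda
&=\frac1m\int_A\Big(\int\phi\,d\Lambda_x\Big)\Big(\int v^{\alpha-1}\,d\Lambda_x\Big)\,dP_X(x)\\
&\ge\frac1m\int_A\int\phi\,v^{\alpha-1}\,d\Lambda_x\,dP_X(x)
=\frac1m\int\phi\,v^\alpha\,d\Lambda=\int\phi\pi\,d\Lambda .
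\end{align*}
Integrating \eqref{eq:tangent} completes the proof.\hfill$\square$

\end{document}
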